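\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}{\overline}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
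\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Multilevel braiding for all structure groups]{Multilevel braiding of irregular isomonodromy times for all structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local wild mapping class group of any irregular class, for any complex reductive structure group and any twist, is an iterated semidirect product of braid groups attached to single coefficients. These act by permuting isomorphic factors, with one unavoidable exception for factors of type $D_{2n}$. In types $A$, $B$ and $C$ we also classify the resulting groups up to abstract isomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Isomonodromic deformations of meromorphic connections on principal $G$-bundles have two kinds of parameters: the moduli of the pointed curve, and the irregular classes at the poles. Wild character varieties form a local system over any admissible family of these data~\cite{Bo14,BY}. So when the pointed curve is fixed they carry an action of the fundamental group $\Gamma_{\ol Q}$ of the space of admissible deformations of an irregular class $\ol Q$. This is the full local wild mapping class group (WMCG). For a generic untwisted class it is the $G$-braid group~\cite{Bo02}.

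In the nongeneric case one expects braids of braids. The eigenvalues of the leading coefficient move around each other, each carries a cluster of eigenvalues of the next coefficient, and so on. This is the multilevel braiding conjecture (cf.~\cite{Ra}, and~\cite{DRT} for the pure groups). Dou\c{c}ot and Rembado~\cite{DR} proved it for untwisted classes in type $A$, in the recursive form
\[
 \Gamma_{\ol Q}\simeq \Br_\varphi\ltimes\prod_t\Gamma_t^{\,n(t)}. \tag{$*$}
\]
Here $\Br_\varphi$ is a mixed Artin braid group, and it permutes the WMCGs $\Gamma_t$ of the clusters.

For other structure groups they showed that $\Gamma_{\ol Q}$ is an extension of a subquotient of the Weyl group by the pure WMCG. That extension was generalised to twisted classes in type $A$ by Boalch, Dou\c{c}ot and Rembado~\cite{BDR}. It was then generalised to all groups and twists by Dou\c{c}ot, Rembado and Yamakawa~\cite{DRY}, who also describe it by fission trees in the classical types. To our knowledge, $(*)$ itself has not been extended. Its closest relatives are the semidirect decompositions of centralisers of reducible braids~\cite{GW} and of normalisers of parabolic subgroups of Artin groups (see~\cite{Go,GHLY}).

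Here we extend $(*)$ to every structure group and every irregular class. We follow~\cite{DR} in fibring the deformation space over a space of leading terms. In their setting the bundle has a constant section. In general the Weyl group acts on the fibre by diagram automorphisms and Galois conjugations, often without fixed points. We undo these actions by a change of coordinates, built from roots and from derivatives of Weyl-invariant polynomials. For example, in type $E$ the Hessian of a single invariant places the simple factors of any Levi subalgebra at distinct points of the complex plane.

\subsection*{Layout of the paper and main results}

The definitions are in \S\ref{sec:def}. In \S\ref{sec:cut} we cut an irregular type at a pole order $s$. This gives a fibre bundle $\bB_{\ol Q}\to\bY/\Omega$, whose base is a finite covering of the deformation space of the terms of order $\geq s$. The lower terms break into \emph{branches}, which are irregular types for simple Lie algebras. Put $\Br_\Omega=\pi_1(\bY/\Omega)$. We construct the required equivariant functions in \S\ref{sec:units}, and prove the following in \S\ref{sec:cabling}.

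\begin{theorem*}[Cf.~Thm.~\ref{thm:main}]
Let $\ol Q$ be any irregular class for a simple Lie algebra, possibly ramified and possibly with an outer twist. For every cut the bundle $\bB_{\ol Q}\to\bY/\Omega$ has a continuous section, and
\[
 \Gamma_{\ol Q}\simeq\Br_\Omega\ltimes\Bigl(\Gamma_D\times\prod_t\Gamma_t^{\,n(t)}\Bigr),
\]
where the factors in brackets are the WMCGs of the branches. The group $\Br_\Omega$ acts on $\Gamma_t^{\,n(t)}$ by permuting the factors. The factor $\Gamma_D$ is present only if a branch has type $D_{2n}$, $n\geq2$, and the action on it factors through $\Z$ or $\Br_3$. If there is no such branch, the section is algebraic.
\end{theorem*}

The reductive case follows by taking products, and iteration decomposes $\Gamma_{\ol Q}$ along a tree (Cor.~\ref{cor:tree}). The exception is necessary. In Exmp.~\ref{ex:sharp}, of type $D_9$, the formula with a pure permutation action is false, and there is no holomorphic section.

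In \S\ref{sec:ABC} we make the decomposition explicit in types $A$, $B$ and $C$, and prove a converse to it. The converse appears to be new even for untwisted classes in type $A$.

\begin{theorem*}[Cf.~Thms.~\ref{thm:ABC} and~\ref{thm:rigid}]
For simple Lie algebras of types $A$, $B$ and $C$, with arbitrary twists, the local WMCGs are exactly the cabled braid groups of~\cite{DR}. Two finite products of such groups are isomorphic if and only if they have the same reduced forest (Def.~\ref{def:forest}).
\end{theorem*}

The standard facts that we use are listed in App.~\ref{app:basic}, and two proofs are deferred to App.~\ref{app:proofs}.

\section{Twisted local WMCGs}\label{sec:def}

Let $\fg$ be a complex reductive Lie algebra, with Cartan subalgebra $\ft$, root system $\Phi\subset\ft^\vee$ and Weyl group $W$. The centre only multiplies the spaces below by a vector space, so we take $\fg$ semisimple. Fix an $\Aut(\Phi)$-invariant scalar product, and write $\Out(\Phi)=\Aut(\Phi)/W$.

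Let $\mathscr P$ be the vector space with basis $z^{-s}$, $s\in\Q_{>0}$. The degree of an element is its pole order, with $\deg0=0$. For $\theta\in\C$ define an automorphism of the ring $\C\oplus\mathscr P$ by $\rho_\theta(z^{-s})=e^{2\pi i s\theta}z^{-s}$.

\begin{definition}
An \emph{irregular type} is an element $Q\in\ft\otimes\mathscr P$, together with $g\in\Aut(\Phi)$ such that $gQ=\rho_1Q$. Its \emph{irregular class} $\ol Q$ is the orbit $WQ$, together with the coset $Wg$. Set
\[
 \bB_Q=\{Q'\in\ft\otimes\mathscr P\mid gQ'=\rho_1Q',\ \deg\alpha(Q')=\deg\alpha(Q)\text{ for all }\alpha\in\Phi\}.
\]
Let $\bB_{\ol Q}$ be the image of $\bB_Q$ in $(\ft\otimes\mathscr P)/W$, with the quotient topology. The \emph{local WMCG} is $\Gamma_{\ol Q}=\pi_1(\bB_{\ol Q})$.
\end{definition}

The setting of~\cite{DR} is $g=1$. Elements $g\in W$ give the ramified classes, and the other cosets give the outer (or interior) twists of~\cite{BY,DRY}. If $g$ has order $r$, all exponents lie in $\frac1r\Z$. Thus $\bB_Q$ is a hyperplane complement in a finite-dimensional vector space, and in particular it is connected.

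Let $W_0\subset W$ be generated by the reflections in the roots vanishing on $Q$.

\begin{lemma}[Cf.~\cite{DR,DRY}]\label{lem:cover}
Suppose that $h\in\Aut(\Phi)$ normalises $Wg$ and that $h\bB_Q$ meets $\bB_Q$. Then $h\bB_Q=\bB_Q$ and $hgh^{-1}\in gW_0$. Hence $\bB_{\ol Q}$ is the quotient of $\bB_Q$ by the free action of $\Stab_W(\bB_Q)/W_0$.
\end{lemma}

\begin{proof}
By Steinberg's theorem, $W_0$ is the stabiliser in $W$ of every point of $\bB_Q$. So any such point determines $g$ inside $Wg$ up to $W_0$, and therefore determines $\bB_Q$. Now note that $h\bB_Q$ is the space attached to $(hQ,hgh^{-1})$.
\end{proof}

\subsection{Reduction to the simple case}\label{sec:simple}

For a subsystem $K\subset\Phi$ let $\ft_K$ be the span of its coroots, and let $Q^K$ be the orthogonal projection of $Q$ to $\ft_K\otimes\mathscr P$. Let $O=\{K,gK,\dots,g^{m-1}K\}$ be a $g$-orbit of $m$ irreducible components of $\Phi$. Then $Q^{g^jK}=\rho_{-j}g^jQ^K$, and the only constraint on $Q^K$ is $g^mQ^K=\rho_mQ^K$. So $Q_O=Q^K(z^m)$, together with $g^m$, is an irregular type for $K$. Since $W$ is the product of the Weyl groups of the components,
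\begin{equation}\label{eq:product}
 \bB_{\ol Q}\simeq\prod_O\bB_{\ol{Q_O}}.
\end{equation}
From now on $\Phi$ is irreducible.

\section{Forgetting the lower levels}\label{sec:cut}

Fix $s\in\Q_{>0}$, and consider the $g$-stable Levi subsystem
\[
 L=\{\alpha\in\Phi\mid\deg\alpha(Q)<s\}.
\]
Put $U=\Ker(L)$, and let $U_\reg\subset U$ be the locus where no root outside $L$ vanishes. Write $Q=Q^U+Q^L$ along $\ft=U\oplus\ft_L$. The type $Q^L$ and its deformations for the root system $L$ have degree $<s$, so they do not affect the degrees of the roots outside $L$. Therefore
\[
 \bB_Q=\bY\times\bB_{Q^L},\qquad \bY=\bB_{Q^U}\subset U\otimes\mathscr P.
\]
Note that $\bY$ is also the deformation space of the sum of the terms of $Q$ of order $\geq s$.

A \emph{branch} is a $g$-orbit $O$ of components of $L$, and its type is that of its members. By~\eqref{eq:product}, applied to $L$, the space $\bF=\bB_{\ol{Q^L}}$ is a product $\prod_O\bF_O$ of deformation spaces of irregular classes for simple Lie algebras.

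The group $\Stab_W(\bB_Q)$ preserves $L$. Let $\Omega$ be its image in $\Stab_W(L)/W_L$, where $W_L$ is the Weyl group of $L$. Then $\Omega$ acts on $\bY$ and $\bF$. By Lem.~\ref{lem:cover} it acts freely on $\bY$ and commutes with $g$ modulo $W_L$, so it permutes the branches. The kernel of $\Stab_W(\bB_Q)\to\Omega$ is $\Stab_{W_L}(\bB_{Q^L})$. Taking the quotient in two steps, we obtain a fibre bundle with fibre $\bF$:
\begin{equation}\label{eq:bundle}
 \bB_{\ol Q}=(\bY\times\bF)/\Omega\longrightarrow\bY/\Omega.
\end{equation}
We set $\Br_\Omega=\pi_1(\bY/\Omega)$, which surjects onto $\Omega$.

The \emph{top cut} of $Q\neq0$ is $s=\deg Q$. If $Az^{-s}$ is the leading term and $\zeta=e^{2\pi is}$, then $L$ consists of the roots vanishing on $A$, and $\bY$ is equivariantly the product of a vector space with
\begin{equation}\label{eq:X}
 \bX=\{A'\in U_\reg\mid gA'=\zeta A'\}.
\end{equation}
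In this case $\Br_\Omega=\pi_1(\bX/\Omega)$ has finite index in the WMCG of the single term $Az^{-s}$.

\begin{example}
In type $B_3$ take $Q=(1,1,1)z^{-2}+(1,1,-2)z^{-1}$ and the top cut. Then $L=A_2$, and $\Omega=\{\pm1\}$ acts on $\bF=\C^*$ by multiplication. So~\eqref{eq:bundle} has no constant section.\hfill$\triangle$
\end{example}

\section{Equivariant units}\label{sec:units}

In this section $L\subset\Phi$ is any Levi subsystem. A \emph{unit} is a polynomial on $U$ with no zero on $U_\reg$. By the Nullstellensatz, it is a nonzero constant times a product of restrictions of roots outside $L$.

Let $f$ be a $W$-invariant polynomial on $\ft$, and let $K$ be a component of $L$. For $x\in\Ker(K)$ and $v\in\ft_K$ expand
\[
 f(x+v)=\sum_jf_j^K(x;v),
\]
with $f_j^K$ homogeneous of degree $j$ in $v$. Each term is $W_K$-invariant in $v$. In particular $f_2^K(x;v)=\lambda_K(x)\,(v,v)$ for a polynomial $\lambda_K$. If $h\in\Aut(\Phi)$ and $f\circ h=\eta f$, then
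\begin{equation}\label{eq:equiv}
 f_j^{hK}(hx;hv)=\eta f_j^K(x;v),\qquad\lambda_{hK}(hx)=\eta\lambda_K(x).
\end{equation}
If $h$ preserves $K$, we write $\delta_K(h)$ for its class in $\Out(K)$.

\subsection{Coordinates}

In the classical types we use the standard coordinates $x_i$. Possibly after changing their signs, they are partitioned into \emph{blocks}, and $U$ is defined by the equality of the coordinates in each block. In types $B,C,D$ there may also be a \emph{zero block}, whose coordinates vanish on $U$. Each block carries at most one component of $L$, except for a zero block $D_2=2A_1$. We write $t_K$ for the common coordinate of the block carrying $K$.

For $\Phi=E_6,E_7,E_8$ put $d=5,6,8$, respectively. Choose orthonormal forms $x_1,\dots,x_d$ such that all the $\pm x_i\pm x_j$ are roots. In the first two cases complete them by a further coordinate $x_0$. For $2\leq k<\rk\Phi$, the roots $\pm x_i\pm x_j$ with $i<j\leq k$ form a Levi subsystem $D_k$. Every Levi subsystem isomorphic to $D_k$ is $W$-conjugate to it; this includes $D_2=2A_1$ and $D_3=A_3$ (App.~\ref{app:basic}).

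\begin{lemma}\label{lem:E}
In type $E$ there is a homogeneous $W$-invariant polynomial $f$ with the following property. If $D_k\subset L$, and $D_k$ lies in no subsystem of $L$ of type $D_{k+1}$, then $\partial_1\cdots\partial_kf$ restricts to a unit. Moreover $f\circ h=\pm f$ for all $h\in\Aut(\Phi)$.
\end{lemma}

\begin{proof}
Set $f=\sum_\nu\nu^d$, where $\nu$ runs over the $27$ weights of a minuscule representation of $E_6$, the $56$ minuscule weights of $E_7$, or the $240$ roots of $E_8$. On restriction to $D_d$ these decompose as
\[
 27=16+10+1,\qquad56=32+12+12,\qquad240=128+112.
\]
The first summand is a half-spin representation, and the remaining weights involve at most two of $x_1,\dots,x_d$. So the coefficient of $x_1\cdots x_d$ in $f$ is $c=\pm d!/2\neq0$. Since $f$ has degree $d$ and is invariant under even sign changes, $f-c\,x_1\cdots x_d$ is even in each of $x_1,\dots,x_d$.

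On $U$ we have $x_1=\dots=x_k=0$, and hence $\partial_1\cdots\partial_kf=c\,x_{k+1}\cdots x_d$. If one of these factors vanished at a point of $U_\reg$, it would extend $D_k$ to a subsystem of $L$ of type $D_{k+1}$. The last claim holds because $\Aut(\Phi)=\pm W$.
\end{proof}

\subsection{Separating the components}

\begin{lemma}\label{lem:separate}
Let $g\in\Aut(\Phi)$ preserve $L$, and let $O$ be a $g$-orbit of components of $L$. Then at least one of the following holds.
\begin{enumerate}
\item The group $\Stab_W(L)$ fixes each member of $O$.
\item There is a $W$-invariant polynomial $f$ with $f\circ g=\pm f$, such that $\lambda_K-\lambda_{K'}$ is a unit for all distinct $K,K'\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|O|>1$. This excludes $F_4$ and $G_2$, where no two components of a Levi subsystem are isometric.

In type $A$ take $f=\sum x_i^3$, so that $\lambda_K=3t_K$.

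In types $B,C,D$, suppose first that $g$ is a signed permutation. Take $f=\sum x_i^4$, so that $\lambda_K=6t_K^2$. If $K$ and $K'$ lie in different blocks then both $t_K\pm t_{K'}$ are units. Otherwise $O$ consists of the two components of a zero block $D_2$, say in the coordinates $x_1,x_2$. In that case take $f=x_1\cdots x_n$, which gives the two values $\pm\frac12x_3\cdots x_n$. Their difference is a unit.

In type $D_4$ the coordinates can be chosen so that $g$ is a signed permutation, unless $g$ has order $3$ in $\Out(D_4)$. In the latter case $g$ cyclically permutes the three conjugacy classes of Levi subsystems $2A_1$, so $L=3A_1$. The three pairs of components of $L$ represent these three classes, and hence (1) holds.

In type $E$ take $f$ from Lem.~\ref{lem:E}. A root of $K$ and a root of $K'$ span a Levi subsystem $2A_1$, so we may assume that they are $x_1+x_2$ and $x_1-x_2$. They lie in no irreducible subsystem of $L$. Thus $\lambda_K-\lambda_{K'}=\partial_1\partial_2f$ is a unit.
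\end{proof}

\subsection{Diagram automorphisms}

\begin{lemma}\label{lem:sign}
Let $K$ be a component of $L$, and exclude the case where $K=D_4$ and $\Phi$ has type $E$. Let $N\subset\Aut(\Phi)$ be the stabiliser of both $L$ and $K$. Then $\delta_K(N\cap W)$ has order at most $2$. Regarding it as a group of signs, there is an $N$-semi-invariant unit $u$ such that $u\circ w=\delta_K(w)u$ for $w\in N\cap W$.
\end{lemma}

\begin{proof}
If $\Out(K)=1$, if $K=\Phi$, or if $\Phi$ has type $A$, then $\delta_K$ is trivial on $N\cap W$ and we take $u=1$. Three cases remain.

\emph{(i) $K=A_2$, and $\Phi$ has type $D$, $E$ or $F_4$.} The roots of the same length as those of $K$ form an $N$-stable system $\Psi$ of type $D$ or $E$, whose Coxeter number $\mathsf h$ is even. For each of the six minuscule weights $\varpi$ of $K$, let $\Psi_\varpi$ be the set of roots of $\Psi$ which restrict to $\varpi$ on $\ft_K$. These roots lie outside $L$, so $u_\varpi=\prod_{\alpha\in\Psi_\varpi}\alpha|_U$ is a unit. It depends only on the $W_K$-orbit of $\varpi$.

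Fix $\beta\in K$. Exactly $2\mathsf h-4$ roots of $\Psi$ take the value $1$ on $\beta^\vee$. Two of them lie in $K$, and the others restrict to one of two minuscule weights $\varpi$ and $-s_\beta\varpi$. So $|\Psi_\varpi|=\mathsf h-3$ is odd, and $u_{-\varpi}=-u_\varpi$. An element $h\in N$ exchanges the two orbits of minuscule weights exactly when $\delta_K(h)=-1$. Hence $u=u_\varpi$ works.

\emph{(ii) The other cases in types $B,C,D$.} If $K$ is carried by a nonzero block, take $u=t_K$. A signed permutation in $N$ acts on this block as $\pm$ a permutation, and the sign is $\delta_K$. If $K$ is a zero block $D_k$, let $u$ be the product of the coordinates outside the block. For an element of $N\cap W$, the numbers of sign changes inside and outside the block have the same parity, as required. These units are semi-invariant under all signed permutations in $N$. This exhausts $N$ unless $\Phi=D_4$. In that case $K=A_3$ and $U$ is a line, so semi-invariance is automatic.

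\emph{(iii) The other cases in type $E$.} Here $K$ is $A_k$ with $k\geq3$, or $D_k$ with $k\geq5$, or $E_6$. Put $e=3,k,5$, respectively. We may assume $D_e\subset K$, and $K$ has no subsystem of type $D_{e+1}$. The $W_K$-invariants of degree $e$ on which $\Out(K)$ acts by the sign form a line. It is spanned by a polynomial $p$: the basic cubic, the Pfaffian, or the basic quintic, respectively. With $f$ as in Lem.~\ref{lem:E}, write
\[
 f_e^K(x;v)=u(x)p(v)+f'(x;v),
\]
where $f'$ is $\Aut(K)$-invariant in $v$. By~\eqref{eq:equiv}, $u$ transforms as required. If $e$ is odd then $f'=0$, and if $K=D_e$ then $f'$ is even in each coordinate of $v$. In both cases $\partial_1\cdots\partial_ef=u\cdot\partial_1\cdots\partial_ep$ on $U$. So $u$ is a unit by Lem.~\ref{lem:E}.
\end{proof}

Let $P=\{p\in\C^3\mid p_1+p_2+p_3=0\}$ be the reflection representation of $S_3\simeq\Out(D_4)$, and let $P_\reg$ be the locus where the $p_i$ are distinct. Thus $\pi_1(P_\reg/S_3)=\Br_3$.

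\begin{lemma}\label{lem:triality}
Let $\Phi$ have type $E$, and let $K=D_4$ be a component of $L$. There is a polynomial map $q\colon U\to P$ with $q(U_\reg)\subset P_\reg$, such that $q\circ h=\pm\delta_K(h)\,q$ for all $h\in\Aut(\Phi)$ preserving $L$ and $K$. The sign is $+$ for $h\in W$.
\end{lemma}

\begin{proof}
The quartic invariants of $W_K$ form the representation $\C\oplus P$ of $S_3$ (App.~\ref{app:basic}). For $x\in\Ker(K)$ let $q(x)$ be the $P$-component of $f_4^K(x;\cdot)$, with $f$ as in Lem.~\ref{lem:E}. Equivariance under all $h$ preserving $K$ follows from~\eqref{eq:equiv}.

Let $x\in U_\reg$. By Lem.~\ref{lem:E}, the quartic $f_4^K(x;\cdot)$ involves $v_1v_2v_3v_4$. So $q(x)$ is not fixed by the transposition $\tau$ given by a sign change. The same argument applies to $wx$ and $wL$ for any $w\in\Stab_W(K)$, so $\delta_K(w)q(x)$ is not fixed by $\tau$ either. Finally $\delta_K\colon\Stab_W(K)\to S_3$ is onto: the subdiagram $D_4\subset E_6$ lies in two subdiagrams $D_5$, whose Weyl groups induce different transpositions. Hence no transposition fixes $q(x)$.
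\end{proof}

\section{Cabling for all structure groups}\label{sec:cabling}

We return to the setting of \S\ref{sec:cut}. Evaluating a unit $u$ at $y\in\bY$ gives a nonzero element of $\C\oplus\mathscr P$. Since $u$ is a multiple of a product of roots, the degree $d(u)$ of this element does not depend on $y$. Its leading coefficient is therefore a regular function $\hat u\colon\bY\to\C^*$.

For $\omega\in\Omega$ and $j\in\Z$ we have $\omega y=\rho_{-j}\,\omega g^jy$. Consequently
\begin{equation}\label{eq:lc}
 u\circ\omega g^j=\chi u\quad\Longrightarrow\quad\hat u(\omega y)=\chi\,e^{-2\pi ijd(u)}\,\hat u(y).
\end{equation}

A \emph{$D$-branch} is a branch of type $D_{2n}$ with $n\geq2$. A Dynkin diagram has at most one trivalent node, so there is at most one $D$-branch, and it consists of a single component. If $K$ belongs to any other branch, then $\Aut(K)=\pm W_K$.

\subsection{Ordinary branches}

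\begin{proposition}\label{prop:torus}
Let $O$ be a branch which is not a $D$-branch, and let $\Omega_O\subset\Omega$ be its stabiliser. Then $\Omega_O$ acts on $\bF_O$ through a homomorphism $\kappa\colon\Omega_O\to\mathbb T$, where $\mathbb T$ is an algebraic torus acting on $\bF_O$. Moreover there is a regular map $c\colon\bY\to\mathbb T$ such that
\[
 c(\omega y)=\kappa(\omega)c(y),\qquad\omega\in\Omega_O.
\]
\end{proposition}

\begin{proof}
Let $r$ be the order of $g$. The torus $\C^*\times\C/r\Z$ acts on $\bF_O$ by $x\mapsto a\rho_\theta x$. Let $\mathbb T$ be its quotient by the kernel of this action.

Write $O=\{K,\dots,g^{m-1}K\}$. An element $\omega\in\Omega_O$ commutes with the cyclic permutation $g$ of $O$. So there is a unique integer $0\leq j=j(\omega)<m$ such that $h=\omega g^j$ fixes every member of $O$. For $x\in\bF_O$ we have, modulo $W_K$,
\begin{equation}\label{eq:action}
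 (\omega x)^K=\rho_{-j}\,h\,x^K=\pm\rho_{-j}\,x^K,
\end{equation}
where the sign represents $\delta_K(h)$. Since $x^K$ determines $x$ (\S\ref{sec:simple}), $\omega$ acts as an element $\kappa(\omega)\in\mathbb T$.

Let $\Xi$ be the group of characters by which $\Omega_O$ acts on semi-invariant regular functions $\bY\to\C^*$, and let $\Omega^0$ be their common kernel. By duality for finite abelian groups, $\Xi$ contains every character of $\Omega_O/\Omega^0$. It therefore suffices to show that $\kappa(\Omega^0)=1$: then each coordinate of $\kappa$ lies in $\Xi$, and the corresponding functions are the coordinates of $c$.

We first show that $j(\omega)=0$ for $\omega\in\Omega^0$. This is clear in case (1) of Lem.~\ref{lem:separate}. In case (2) write $f\circ g=\eta f$, and for $0<a<m$ put
\[
 u_a=\lambda_{g^aK}-\lambda_K,\qquad\xi_a=\eta\,e^{-2\pi id(u_a)}.
\]
By~\eqref{eq:equiv} and~\eqref{eq:lc}, the function $\hat u_a$ is $\Omega_O$-semi-invariant, with character $\omega\mapsto\xi_a^{j(\omega)}$. On the other hand $g^{-a}y=\rho_{-a}y$, so~\eqref{eq:equiv} also gives
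\[
 u_a(y)=(\eta^a\rho_{-a}-1)\,\lambda_K(y).
\]
The coefficient of $z^{-d(u_a)}$ is nonzero on the left, and is a multiple of $\xi_a^a-1$ on the right. Hence $\xi_a^a\neq1$. An element with $j(\omega)=a>0$ thus acts nontrivially on $\hat u_a$, and does not lie in $\Omega^0$.

Now take the unit $u$ of Lem.~\ref{lem:sign}. By~\eqref{eq:lc}, $\hat u$ is $\Omega_O$-semi-invariant, and an element with $j(\omega)=0$ multiplies it by $\delta_K(\omega)$. So $\delta_K(\omega)=1$ for $\omega\in\Omega^0$, and~\eqref{eq:action} gives $\kappa(\omega)=1$.
\end{proof}

\subsection{The $D$-branch}

We need one fact about triality, proved in App.~\ref{app:proofs}.

\begin{lemma}\label{lem:D4}
Let $(Q,g)$ be an irregular type for $D_4$, with $g\in W$. If $\bB_{\ol Q}$ is stable under an element of order $3$ of $\Out(D_4)=S_3$, then it is stable under $S_3$, and there is a continuous $S_3$-equivariant map $P_\reg\to\bB_{\ol Q}$.
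\end{lemma}

\begin{proposition}\label{prop:D}
Let $\{K\}$ be a $D$-branch, with deformation space $\bF_D$. There is a continuous $\Omega$-equivariant map $\bY\to\bF_D$. It can be chosen so that the bundle $(\bY\times\bF_D)/\Omega\to\bY/\Omega$, with the resulting section, is pulled back from a circle or from $P_\reg/S_3$.
\end{proposition}

\begin{proof}
The group $\Omega$ acts on $\bF_D$ through $\Delta=\delta_K(\Omega)$. Suppose first that some semi-invariant function $c\colon\bY\to\C^*$ transforms by a faithful character of $\Delta$. Then $\Delta$ is cyclic, it acts freely on $S^1$ by this character, and $c/|c|\colon\bY\to S^1$ is equivariant. Since $\bF_D$ is path-connected, there is an equivariant map $S^1\to\bF_D$: choose a path on a fundamental arc and translate it. The composite is as required, the bundle being pulled back from $S^1/\Delta$.

Such a function exists if $|\Delta|\leq2$. Indeed we may take $\hat u$, with $u$ as in Lem.~\ref{lem:sign}. In the case excluded there, we take $u=1$ if $\Delta=1$, and $u=q_i-q_j$ if $\Delta$ is generated by $(i\,j)$, with $q$ as in Lem.~\ref{lem:triality}.

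If $|\Delta|>2$, then $K=D_4$, $\Phi$ has type $E$, and $\Delta$ contains the $3$-cycles. The three units $q_i-q_j$ are permuted transitively by $\Omega$, up to sign, so they have the same degree $d$ on $\bY$. The coefficient of $z^{-d}$ in $q(y)$ therefore defines an equivariant map $\hat q\colon\bY\to P_\reg$.

If $\delta_K(g)=1$, we compose $\hat q$ with the map of Lem.~\ref{lem:D4}. Otherwise $\delta_K(g)$, which commutes with $\Delta$, is a $3$-cycle and generates $\Delta$. The identity $gy=\rho_1y$ gives
\[
 \delta_K(g)\,\hat q(y)=\pm e^{2\pi id}\,\hat q(y),
\]
with a sign independent of $y$. So $\hat q$ takes its values in one punctured eigenline of a $3$-cycle, on which $\Delta$ acts faithfully. The first paragraph now applies.
\end{proof}

\subsection{Inductive step}

Let $I_t$ be the $\Omega$-orbits on the set of branches other than the $D$-branch, indexed by representatives $t$. Put $n(t)=|I_t|$, $\Gamma_t=\pi_1(\bF_t)$ and $\Gamma_D=\pi_1(\bF_D)$. If there is no $D$-branch, let $\bF_D$ be a point.

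\begin{theorem}\label{thm:main}
For any irregular type for a simple Lie algebra, and any cut, the following hold.
\begin{enumerate}
\item There is an isomorphism of varieties over $\bY/\Omega$,
\[
 \bB_{\ol Q}\simeq\Bigl(\bY\times\bF_D\times\prod_t\bF_t^{\,I_t}\Bigr)\Big/\Omega,
\]
where $\Omega$ acts on $\bF_t^{\,I_t}$ only by permuting the coordinates.
\item The bundle~\eqref{eq:bundle} has a continuous section, which can be taken algebraic if there is no $D$-branch.
\item There is a group isomorphism
\begin{equation}\label{eq:main}
 \Gamma_{\ol Q}\simeq\Br_\Omega\ltimes\Bigl(\Gamma_D\times\prod_t\Gamma_t^{\,n(t)}\Bigr).
\end{equation}
Here $\Br_\Omega$ permutes the factors of $\Gamma_t^{\,n(t)}$ through the action of $\Omega$ on $I_t$, and acts on $\Gamma_D$ through a homomorphism to $\Z$ or to $\Br_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $t$ choose $c_t$ as in Prop.~\ref{prop:torus}. Given $O=\omega t\in I_t$ and $y\in\bY$, define an isomorphism
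\[
 \psi_{O,y}\colon\bF_O\longrightarrow\bF_t,\qquad x\longmapsto c_t(\omega^{-1}y)^{-1}\cdot\omega^{-1}x.
\]
Replacing $\omega$ by $\omega\omega_0$, with $\omega_0\in\Omega_t$, introduces the two cancelling factors $\kappa(\omega_0)^{\pm1}$. So $\psi_{O,y}$ does not depend on the choice of $\omega$. It follows that $\psi_{\omega'O,\omega'y}(\omega'x)=\psi_{O,y}(x)$ for every $\omega'\in\Omega$. Thus these maps assemble into an $\Omega$-equivariant isomorphism
\[
 \bY\times\bF\simeq\bY\times\bF_D\times\prod_t\bF_t^{\,I_t},
\]
which proves (1).

By (1), $\bB_{\ol Q}$ is the fibre product over $\bY/\Omega$ of the bundles with fibres $\bF_t^{\,I_t}$ and $\bF_D$. A diagonal point of $\bF_t^{\,I_t}$ is fixed by $\Omega$, and gives an algebraic section of the corresponding bundle. Prop.~\ref{prop:D} gives a section of the remaining one. This proves (2).

The fibre is connected and there is a section, so the homotopy sequence of~\eqref{eq:bundle} yields $\Gamma_{\ol Q}\simeq\Br_\Omega\ltimes\pi_1(\bF)$. The action is the monodromy along the section, and can be computed on each factor of the fibre product. On $\pi_1(\bF_t^{\,I_t})$, based at the diagonal point, it is the permutation action. On $\Gamma_D$ it factors through the fundamental group of a circle or of $P_\reg/S_3$, by Prop.~\ref{prop:D}.
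\end{proof}

Up to inner automorphisms, the action on $\Gamma_D$ is the one induced by diagram automorphisms. The next example shows that it cannot be removed.

\begin{example}\label{ex:sharp}
In type $D_9$ take $g=1$ and
\[
 Q=(0,\dots,0,1)z^{-2}+(a,a,a,b,b,b,b,b,0)z^{-1},\qquad ab(a^2-b^2)\neq0.
\]
For the top cut we have $L=D_8$ and $\bY=\C^*\times\C$. The space $\bF$ is the set of such pairs $(a,b)$ modulo simultaneous change of sign. The coordinates $(a^2,b/a)$ identify it with $\C^*\times(\C\setminus\{0,\pm1\})$. The group $\Omega=\Z/2\Z$ acts by $-1$ on $\bY$, and on $\bF$ by changing the sign of $b/a$.

Thus $\Br_\Omega=\Z$, and $\Br_\Omega\times\Gamma_D$ has first Betti number $5$. But $\Omega$ exchanges the loops around $\pm1$, so $H_1(\bB_{\ol Q};\Q)=H_1(\bY\times\bF;\Q)^\Omega$ has dimension $4$. Hence $\Gamma_{\ol Q}\not\simeq\Br_\Omega\times\Gamma_D$.

Moreover a holomorphic section would give an odd holomorphic map $\C^*\times\C\to\C\setminus\{0,\pm1\}$. By Picard's theorem it would be constant, which is impossible.\hfill$\triangle$
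\end{example}

\subsection{General case}

Attach a rooted tree to $Q$ as follows. If $Q=0$ the tree is a single leaf. Otherwise make the top cut, label the root by the group $\pi_1(\bX/\Omega)$ of~\eqref{eq:X}, and join the root to the trees of the branches. The rank drops at each step, so the tree is finite. For a reductive Lie algebra take one tree for each factor in~\eqref{eq:product}. Induction on the rank now gives the following.

\begin{corollary}\label{cor:tree}
For every complex reductive Lie algebra and every irregular class, $\Gamma_{\ol Q}$ is the direct product, over these trees, of the iterated semidirect products of the vertex labels given by~\eqref{eq:main}.\qed
\end{corollary}

\section{Types A, B and C}\label{sec:ABC}

\subsection{Cabled Artin braid groups}

For a partition $\varphi=(n_1,\dots,n_l)$ of $k$, let $\Br_\varphi\subset\Br_k$ be the preimage of $S_\varphi=\prod_iS_{n_i}$. Let $\mathscr C$ be the smallest class of groups which contains the trivial group and is closed under
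\[
 (G_1,\dots,G_l)\longmapsto\Br_\varphi\ltimes\prod_iG_i^{\,n_i},
\]
with the permutation action. These are the cabled braid groups of~\cite{DR}. All of them occur for untwisted classes in type $A$, by $(*)$. Indeed ranked fission trees for the $G_i$ can be given the same height by adding unary nodes, and can be made pairwise nonisomorphic by rescaling their ranks.

\begin{theorem}\label{thm:ABC}
If $\Phi$ has type $A$, $B$ or $C$, then $\Gamma_{\ol Q}\in\mathscr C$ for every irregular type $(Q,g)$.
\end{theorem}

\begin{proof}
We use induction on the rank. Let $Q\neq0$, and make the top cut. Write $g=\epsilon\sigma$ with $\sigma\in W$ and $\epsilon=\pm1$, taking $\epsilon=1$ in types $B,C$. Thus $\sigma A=\epsilon\zeta A$. Let $\mu\subset\C^*$ be generated by $\epsilon\zeta$ in type $A$, and by $\zeta$ and $-1$ in types $B,C$. Put $e=|\mu|$.

Group the coordinates into \emph{clusters} according to the value of $x_j(A)^e$. If $e>1$, set aside the (possibly empty) cluster on which $A$ vanishes. Number the remaining clusters $1,\dots,k$. The element $g$ permutes the blocks of each cluster transitively. So each cluster carries at most one branch, again of type $A$, $B$ or $C$. For the same reason, a point of $\bX$ is determined by one coordinate $a_i$ from each of the $k$ clusters. The conditions on these are $a_i^e\neq a_j^e$ for $i\neq j$, together with $a_i\neq0$ if $e>1$, or the vanishing of the trace if $e=1$. In these coordinates $\Omega\subset S_k\ltimes\mu^k$.

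Apart from the inequalities $a_i^e\neq a_j^e$ and the trace condition in type $A$, the space $\bB_Q$ is defined by conditions on each cluster separately. It is therefore preserved by the element of $W$ which acts as $\sigma$ on one cluster and trivially on the others, since $\sigma$ acts there as $\epsilon\rho_1$. In types $B,C$ the same holds with $-1$ in place of $\sigma$. Hence $\mu^k\subset\Omega$.

Similarly, suppose that $w\in\Stab_W(\bB_Q)$ takes cluster $i$ to cluster $j\neq i$. Then $\bB_Q$ is preserved by the element acting as $w$ on cluster $i$, as $w^{-1}$ on cluster $j$, and trivially elsewhere. So $\Omega/\mu^k\subset S_k$ contains all transpositions within its orbits, and equals $S_\varphi$ for a partition $\varphi$ of $k$.

If $e=1$ this gives $\Br_\Omega=\Br_\varphi$. If $e>1$, the functions $a_i^e$ identify $\bX/\Omega$ with the space of configurations of $k$ points of $\C^*$ modulo $S_\varphi$. Then $\Br_\Omega=\Br_{(\varphi,1)}$, and the extra strand, at the origin, corresponds to the cluster set aside. There is no $D$-branch, so Thm.~\ref{thm:main} completes the induction.
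\end{proof}

\subsection{The isomorphism problem}

The expression of a group in $\mathscr C$ admits two evident simplifications. A factor $G_i$ with $n_i=1$ splits off as a direct factor, and $\Br_{(2)}\simeq\Br_{(1,1)}\simeq\Z$. We show that these account for all isomorphisms between such groups.

\begin{definition}\label{def:forest}
Reduced forests and trees are defined recursively. A \emph{reduced forest} $\cF$ is a finite, possibly empty, multiset of reduced trees. A \emph{reduced tree} $T$ is a finite multiset of pairs $(n_i,\cF_i)$, with $n_i\geq1$ an integer and $\cF_i$ a reduced forest, such that:
\begin{itemize}
\item $\sum_in_i\geq2$;
\item $\cF_i=\varnothing$ whenever $n_i=1$;
\item $T\neq\{(2,\varnothing)\}$.
\end{itemize}
With $\varphi=(n_i)_i$, set
\[
 G(\cF)=\prod_{T\in\cF}G(T),\qquad G(T)=\Br_\varphi\ltimes\prod_iG(\cF_i)^{n_i}.
\]
The tree with $\varphi=(1,1)$, whose group is $\Z$, is called \emph{cyclic}.
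\end{definition}

Applying the two simplifications to the recursion in the proof of Thm.~\ref{thm:ABC} yields a reduced forest $\cF$ with $\Gamma_{\ol Q}\simeq G(\cF)$. By~\eqref{eq:product}, this extends to all reductive Lie algebras whose simple ideals have types $A,B,C$.

\begin{theorem}\label{thm:rigid}
If $G(\cF)\simeq G(\cF')$, then $\cF=\cF'$.
\end{theorem}

Let $\Mod_\varphi$ be the quotient of $\Br_\varphi$ by the full twist. We use the following known facts, whose proofs are recalled in App.~\ref{app:proofs}. Indecomposability always refers to direct products.

\begin{lemma}\label{lem:mod}
\begin{enumerate}
\item For $k\geq3$, every finite-index subgroup of $\Mod_{(k)}$ is indecomposable and has trivial centraliser in $\Mod_{(k)}$.
\item For partitions of integers $k\geq2$, the group $\Mod_\varphi$ determines $\varphi$.
\item If a centreless group is a finite product of nontrivial indecomposable groups, then the factors are unique as subgroups, up to their order.
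\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:rigid}]
\emph{Step 1: two characteristic subgroups.} The group $G=G(\cF)$ acts on the finite set $\mathcal V$ of vertices of $\cF$. Here the vertices of a tree are its root and, for each $i$, $n_i$ copies of the vertices of $\cF_i$. Each vertex $v$ carries a partition of an integer $k_v\geq2$. The kernel of the action is a direct product $C=\prod_vC_v$, where $C_v\subset\Br_{k_v}$ contains the pure braid group. If $k_v=2$ then $C_v$ equals the pure braid group, because $\cF$ is reduced. Conjugation permutes the $C_v$ as $G$ permutes $\mathcal V$. The full twists of the $C_v$ span a normal subgroup $\Lambda\simeq\Z^{\mathcal V}$, which is a permutation module, and $C$ is its centraliser.

The elements of $\Lambda$ have finitely many conjugates. Conversely, an element with finitely many conjugates centralises a finite-index subgroup of $G$. It therefore acts trivially on $\Lambda$, so it lies in $C$, and then in $\Lambda$ by Lem.~\ref{lem:mod}(1). Hence isomorphisms respect $\Lambda$ and $C$. By Lem.~\ref{lem:mod}(1) and (3), they also respect the set of indecomposable factors of $C/\Lambda$, which is indexed by the vertices with $k_v\geq3$. The centre $Z(G)=\Lambda^G$ is free abelian, and is nontrivial if $\cF\neq\varnothing$.

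\emph{Step 2: separating the trees.} Let $T$ be noncyclic and $B=G(T)$. We claim that $B/Z(B)$ is nontrivial, centreless and indecomposable. It is nontrivial because it surjects onto $\Mod_\varphi\neq1$.

Let $x\in B$ be central modulo $Z(B)$. It acts on $\Lambda$ unipotently and with finite order, so $x\in C$. Since $C/\Lambda$ is centreless, $x\in\Lambda$. Then $y\mapsto[x,y]$ is a homomorphism $B\to Z(B)$ with finite image. It is therefore trivial, and $x\in Z(B)$.

Suppose that $B/Z(B)=H_1\times H_2$. The group $\Mod_\varphi$ is either centreless and indecomposable, or of order $2$. So one factor, say $H_1$, surjects onto it, and the preimage $\tilde H_1\subset B$ surjects onto $\Br_\varphi$. Thus $H_2=B/\tilde H_1$ is generated by the images of the copies of the $G(\cF_i)$. If $\cF_i\neq\varnothing$, its $n_i\geq2$ copies commute and are conjugate under $\tilde H_1$, so they have a common abelian image. Hence $H_2$ is abelian, so it is central, and so it is trivial. This proves the claim.

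By Lem.~\ref{lem:mod}(3), an isomorphism $G(\cF)\to G(\cF')$ therefore induces a bijection $T\mapsto T'$ between the noncyclic trees. Taking preimages of the factors, it restricts to isomorphisms
\begin{equation}\label{eq:stable}
 G(T)\times\Z^a\simeq G(T')\times\Z^{a'}.
\end{equation}
We show by induction on the height of $T$ that any isomorphism~\eqref{eq:stable}, with $T$ and $T'$ noncyclic, forces $T=T'$. This suffices, since the rank of $\Lambda$ then determines the number of cyclic trees.

\emph{Step 3: the root.} Put $H=G(T)\times\Z^a$, which is the group of a reduced forest. Let $\varphi$ be the partition at the root of $T$, with sum $k$, and set
\[
 N=\Ker(H\to\Mod_\varphi)=\Z^{a+1}\times\prod_iG(\cF_i)^{n_i}.
\]
The vertices fixed by $H$ are the root of $T$ and those of the $a$ cyclic trees. So $k\geq3$ if and only if $H$ normalises an indecomposable factor of $C/\Lambda$. That factor is then unique, and by Lem.~\ref{lem:mod}(1) the kernel of the action on it is $N$.

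If $k=2$, then $\varphi=(2)$ and $\cF_1\neq\varnothing$. The stabiliser of a nonfixed vertex lies in $N$, and contains $\Z^{a+1}$ and one of the two copies of $G(\cF_1)$. So its normal closure is $N$. By Frobenius reciprocity, exactly one nontrivial one-dimensional representation of $H$ occurs in $\Lambda\otimes\Q$, and its kernel is $N$.

In both cases $N$ is determined by the abstract group $H$. So~\eqref{eq:stable} respects $N$, and $\varphi=\varphi'$ by Lem.~\ref{lem:mod}(2).

\emph{Step 4: the subforests.} For $n_i\geq2$ let $R_i$ be the standard representation of $S_{n_i}$, of dimension $n_i-1$, pulled back to $H/N$. The $R_i$ are irreducible, nontrivial and pairwise nonisomorphic. Besides trivial summands, $Z(N)\otimes\Q$ consists of the $R_i$, with multiplicities $\rk Z(G(\cF_i))$. So~\eqref{eq:stable} matches the indices $i$ for which $\cF_i\neq\varnothing$, preserving $n_i$ and this rank.

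By Step 2, the indecomposable factors of $N/Z(N)$ correspond to the copies of the noncyclic trees in the $\cF_i$. Each noncyclic tree of $\cF_i$ gives one $H$-orbit of factors, with permutation representation $\Q\oplus R_i$. By Step 2 applied to $N$, and by the induction hypothesis, matched forests thus have the same noncyclic trees. The ranks of the centres show that they also have the same number of cyclic trees. The remaining parts of $\varphi=\varphi'$ carry empty forests, so $T=T'$.
\end{proof}

\begin{example}
The three irregular classes for $\mathfrak{sl}_9$ compared in~\cite[\S4]{DR} have isomorphic pure WMCGs. The full WMCG of the first two is $\Z\times(\Br_{(2,1,1)}\ltimes\Br_3^2)$, and that of the third is $\Z\times\Br_{(2,1)}^2\times\Br_{(3,1)}$. By Thm.~\ref{thm:rigid} these two groups are not isomorphic.\hfill$\triangle$
\end{example}

\section*{Outlook}

Thm.~\ref{thm:main} holds in all types, but we have solved the isomorphism problem only in types $A$, $B$ and $C$. To extend the argument one would need a substitute for Lem.~\ref{lem:mod} for the groups $\pi_1(\bX/\Omega)$ of the other types. In the untwisted case these are finite-index subgroups of the normaliser quotients studied in~\cite{GHLY}.

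\appendix

\section{Basic notions}\label{app:basic}

\subsection*{Root systems}
For $K$ irreducible, $\Aut(K)=\pm W_K$ unless $K=D_{2n}$. The group $\Out(D_{2n})$ is $S_3$ for $n=2$, and has order $2$ for $n>2$. In an irreducible simply-laced system with Coxeter number $\mathsf h$, exactly $4\mathsf h-6$ roots are not orthogonal to a given one. See~\cite[Ch.~VI]{Bou}.

In type $E$, isomorphic Levi subsystems are conjugate, except for the types $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$. In $D_4$ the proper Levi subsystems form one class of each of the types $\varnothing,A_1,A_2,3A_1$, and three classes of each of the types $2A_1,A_3$. Triality permutes these triples cyclically. See~\cite[\S2.3 and App.~A]{GP}.

\subsection*{Reflection groups}
Steinberg's theorem says that the pointwise stabiliser in $W$ of a subset of $\ft$ is generated by reflections. Springer's theorem~\cite[Thm.~4.2]{Sp} says that any two elements of $W$ having a regular eigenvector with the same eigenvalue are conjugate.

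\subsection*{Invariants of $D_4$}
The degrees of $W(D_4)$ are $2,4,4,6$, and those of $\Aut(D_4)=W(F_4)$ are $2,6,8,12$. A single sign change fixes the symmetric functions of the $x_i^2$, and negates the Pfaffian $x_1x_2x_3x_4$. It follows that the quartic invariants form the $S_3$-representation $\C\oplus P$. It also follows that $\ft/W\simeq\C\times P\times\C$, with weights $2,4,6$, where $S_3$ acts trivially on the outer factors.

\section{Deferred proofs}\label{app:proofs}

\begin{proof}[Proof of Lem.~\ref{lem:D4}]
It suffices to construct an equivariant map from $P_\reg$ with values in $\bB_{\ol Q}$, since stability under $S_3$ then follows from Lem.~\ref{lem:cover}. In particular an $S_3$-fixed point of $\bB_{\ol Q}$ is enough.

We may assume $Q\neq0$. Let $Az^{-s}$ be its leading term, $\zeta=e^{2\pi is}$, and $M$ the set of roots vanishing on $A$. By Lem.~\ref{lem:cover}, some $h\in\Aut(D_4)$ lying over a $3$-cycle preserves $\bB_Q$, and hence $M$. So $M$ has type $\varnothing$, $A_1$, $3A_1$ or $A_2$.

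\emph{Case $M=\varnothing$.} Let $X$ be the regular part of the fixed locus of $\zeta$ in $\ft/W$. By Springer's theorem, the classes in $\bB_{\ol Q}$ of the form $\ol{A'z^{-s}}$ map bijectively onto $X$. This map is an isomorphism, as $X$ is smooth. Since $X\neq\varnothing$, we have $\zeta^6=1$ or $\zeta^4=1$.

A vector is regular exactly when $\prod_i(\xi-x_i^2)$ has simple roots. If $\zeta^6=1$, then $X$ contains the point with polynomial $\xi^4-\xi$. Its invariants of degrees $2$ and $4$ vanish, so it is fixed by $S_3$. If $\zeta$ has order $4$, the fixed locus is $P$. The polynomial is then $\xi^4+a\xi^2+b^2$, where $b$ is the Pfaffian, and regularity means $b(a^2-4b^2)\neq0$. The three excluded lines form an $S_3$-stable set containing the mirror $b=0$. Hence $X=P_\reg$.

\emph{Cases $M=A_1$ and $M=3A_1$.} Use four orthogonal roots $y_0,\dots,y_3$ as coordinates, so that the other roots are $\frac12(\pm y_0\pm y_1\pm y_2\pm y_3)$. We may assume that $M=\{\pm y_0\}$ or $M=\{\pm y_1,\pm y_2,\pm y_3\}$. The permutations of $y_1,y_2,y_3$ represent $\Out(D_4)$, and in both cases the stabiliser of $M$ is $S_3\ltimes\{\pm1\}^4$. So $g$ is diagonal, and $h$ permutes $y_1,y_2,y_3$ cyclically up to sign.

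Write $Q=(q_0,q_1,q_2,q_3)$. Since $hQ\in\bB_Q$, the elements $q_1,q_2,q_3$ have equal degrees, and if they are nonzero then $g$ has equal signs on these three coordinates. Exactly one of $q_0,q_1$ has degree $s$, and $\pm1\pm1\pm1\neq0$. It follows that $(q_0,q_1,q_1,q_1)$ lies in $\bB_Q$, and it is fixed by $S_3$.

\emph{Case $M=A_2$.} In standard coordinates we may assume $\Ker(M)=\{(t,t,t,r)\}$. The nonzero restricted roots are $\pm a,\pm b,\pm c$, where $(a,b,c)=(-2t,t+r,t-r)$. We have $\Stab_W(M)=W_M\times\{\pm1\}$, so $g$ acts on $\Ker(M)$ as a scalar, which must be $\zeta$. Hence $A'z^{-s}+Q^M\in\bB_Q$ for every $A'\in\Ker(M)$ with $abc\neq0$.

The reflections in $(0,0,0,1)$ and $(1,1,1,1)$ lie in $\Aut(D_4)$ and fix $\ft_M$ pointwise. They induce the transpositions $b\leftrightarrow c$ and $a\leftrightarrow b$. The group $S_3$ that they generate meets $W$ trivially, so it represents $\Out(D_4)$. The required map sends $p\in P_\reg$ to the class of $A'z^{-s}+Q^M$, where $A'$ is given by the equivariant formula
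\[
 (a,b,c)=(p_1-p_2)(p_2-p_3)(p_3-p_1)\cdot(p_2-p_3,\ p_3-p_1,\ p_1-p_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:mod}]
For $k\geq3$, the group $\Mod_{(k)}$ is the stabiliser of one puncture in the mapping class group of a sphere with $k+1$ punctures. It is centreless, virtually torsion-free and generated by half-twists. It contains pseudo-Anosov elements, and their centralisers are virtually cyclic. See~\cite{FM,Iv}.

(1) An element centralising a finite-index subgroup commutes with a power of every Dehn twist. So it fixes every curve, commutes with the generating half-twists, and is trivial. Consequently, if a finite-index subgroup were a product of two nontrivial groups, both would be infinite. Every element would then have a power centralising a copy of $\Z^2$, which fails for pseudo-Anosov elements.

(2) The virtual cohomological dimension is $k-2$, since the pure subgroup is an iterated extension of $k-2$ nontrivial finitely generated free groups. For $k=2$ the two groups have orders $2$ and $1$. For $k=3$ the three groups have first Betti numbers $0$, $1$ and $2$. For $k\geq4$ we use Korkmaz's theorem~\cite{Ko}: for a sphere with at least five punctures, every isomorphism between finite-index subgroups of the extended mapping class group is a conjugation. So if $\Mod_\varphi\simeq\Mod_{\varphi'}$, their images in $S_{k+1}$ are conjugate. These images have orbits of sizes $(\varphi,1)$ and $(\varphi',1)$.

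(3) Suppose that $\prod_iH_i=\prod_jH'_j$ are two such decompositions. Each $H_i$ is the centraliser of the other factors, so it is the product of its intersections with the $H'_j$. Being indecomposable, it lies in one of them. The claim follows by symmetry.
\end{proof}

\begin{thebibliography}{GHLY}

\bibitem[Bo02]{Bo02} P.~Boalch, \emph{$G$-bundles, isomonodromy, and quantum Weyl groups}, Int. Math. Res. Not. (2002), no.~22, 1129--1166.

\bibitem[Bo14]{Bo14} P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. \textbf{179} (2014), 301--365.

\bibitem[BDR]{BDR} P.~Boalch, J.~Dou\c{c}ot and G.~Rembado, \emph{Twisted local wild mapping class groups: configuration spaces, fission trees and complex braids}, arXiv:2209.12695.

\bibitem[BY]{BY} P.~Boalch and D.~Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

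\bibitem[DR]{DR} J.~Dou\c{c}ot and G.~Rembado, \emph{Topology of irregular isomonodromy times on a fixed pointed curve}, arXiv:2208.02575.

\bibitem[DRT]{DRT} J.~Dou\c{c}ot, G.~Rembado and M.~Tamiozzo, \emph{Local wild mapping class groups and cabled braids}, arXiv:2204.08188.

\bibitem[DRY]{DRY} J.~Dou\c{c}ot, G.~Rembado and D.~Yamakawa, \emph{Twisted local $G$-wild mapping class groups}, arXiv:2504.01701.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GHLY]{GHLY} O.~Garnier, E.~Heng, A.~Licata and O.~Yacobi, \emph{Normalisers of parabolic subgroups of Artin--Tits groups and Tits cone intersections}, arXiv:2509.21915.

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Go]{Go} E.~Godelle, \emph{Normalisateurs et groupes d'Artin--Tits de type sph\'erique}, arXiv:math/0202174.

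\bibitem[GW]{GW} J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 729--757.

\bibitem[Iv]{Iv} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Ko]{Ko} M.~Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. \textbf{95} (1999), 85--111.

\bibitem[Ra]{Ra} J.-P.~Ramis, \emph{Iso-irregular deformations of linear O.D.E. and dynamics of Painlev\'e equations}, 2012.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
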